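\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dE}{\mathbb{E}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dS}{\mathbb{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}

\newtheorem{defi}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{teo}{Theorem}[section]
\newtheorem{coroll}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{ex}{Example}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Extinction time in arbitrary codimension]{Extinction time for mean
curvature flow in arbitrary codimension: sharp estimates by controlled
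martingales.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how long a compact subset of $\R^N$ can survive under the
$k$-dimensional level set mean curvature flow of Ambrosio and Soner. We prove
that, if the set is covered by balls of radii $r_i$, its extinction time $T$
satisfies $(2kT)^{k/2}\le\sum_i r_i^k$. This estimate by the Hausdorff content
is sharp in every dimension and codimension, and we describe the equality case.
We also show that a rectifiable set has at least $\theta_k$ times the area of
the round $k$-sphere with the same extinction time, where $\theta_k>0.65$ does
not depend on the codimension and $\theta_k\to1$ as $k\to\infty$.
\end{abstract}
\maketitle

\section{Introduction.}

A closed $k$-dimensional submanifold of $\R^N$ moving by mean curvature loses
area and cannot exist forever. The simplest example is the round sphere of
radius $R$, which shrinks to a point at time $R^2/2k$. In general singularities
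appear before the surface has disappeared, and a weak notion of evolution is
needed to speak of an extinction time.

For hypersurfaces such a notion is given by the level set method of
Chen, Giga and Goto \cite{CGG} and Evans and Spruck \cite{ES1}. It was extended
to arbitrary codimension by Ambrosio and Soner \cite{AS}. Their flow associates
to every compact set $\Gamma$ a unique family of sets $\Gamma_t$. It agrees with
the smooth flow of embedded submanifolds, and it contains the integral varifold
solutions of Brakke \cite{Brakke} that start in $\Gamma$. The price of
uniqueness is that $\Gamma_t$ may become much larger than a $k$-dimensional
surface. This happens already for two linked circles in $\R^3$ (\cite{BNP}).

The problem considered here is to find optimal bounds for the extinction time
$T$ of this flow in terms of the $k$-dimensional size of $\Gamma$.

In codimension one, Evans and Spruck \cite{ES3} proved a bound of the form
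$T\le C\,\cH^k(\Gamma)^{2/k}$. Optimal extinction time estimates for weak flows
of hypersurfaces were obtained recently by Choi, Du, Park and Youn \cite{CDPY}.
In higher codimension, a bound of the same form for smooth flows follows from
the Michael--Simon inequality \cite{MS}; see \cite{Hersh} for the relation
between extinction times of Brakke flows and isoperimetric inequalities. Case
and Mengesha \cite{CM} have proved that, for $k\ge2$, round spheres minimize
$\int|H|^2$ among closed submanifolds of given area. Integrating the first
variation of area, one gets the sharp inequality
\begin{equation}\label{conj}
\cH^k(\Gamma)\ge |\dS^k|\,(2kT)^{k/2}
\end{equation}
when $T$ is the first singular time of a smooth closed flow.

Arguments of this kind follow the area of the evolving surface. They do not
apply to the level set flow in codimension larger than one, since
$\cH^k(\Gamma_t)$ can be infinite and there is no outer boundary of dimension
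$k$ to follow instead. They also give no bound by the Hausdorff \emph{content},
which can be far smaller than the area.

Our first result solves the problem completely for the content. We show in
Theorem \ref{T1} that, for every compact set and all $1\le k<N$,
\begin{equation}\label{main1}
\Gamma\subset\bigcup_i B(c_i,r_i)\quad\Longrightarrow\quad
(2kT)^{k/2}\le\sum_i r_i^k .
\end{equation}
For a single ball this is the usual comparison with a shrinking sphere. Neither
the constant nor the exponent can be improved. As far as we know, \eqref{main1}
is new for $k\ge2$ even for smooth hypersurfaces.

Our second result concerns the area. We show in Theorem \ref{T2} that every
compact $k$-rectifiable set satisfies
\begin{equation}\label{main2}
\cH^k(\Gamma)\ge\theta_k\,|\dS^k|\,(2kT)^{k/2},
\qquad \theta_k>0.65,\qquad \lim_{k\to\infty}\theta_k=1,
\end{equation}
with $\theta_k$ independent of $N$. Hence round spheres are asymptotically
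extremal for the level set flow. We do \emph{not} prove that $\theta_k=1$ for
any fixed $k$. Thus \eqref{conj} itself remains open for the level set flow in
higher codimension.

The proofs are stochastic. Buckdahn, Cardaliaguet and Quincampoix \cite{BCQ}
and Soner and Touzi \cite{ST} discovered that $\Gamma_t$ is the set of points
from which a controlled martingale, diffusing in $k$ directions at a time, can
be steered into $\Gamma$ with probability one. We work with one such martingale
and never look at the intermediate sets, so that fattening plays no role. The
backward heat kernel of Huisken's monotonicity formula \cite{Hu} is a
supermartingale along it. We obtain \eqref{main1} by comparing a sum of these
kernels with a \emph{growing} Gaussian, whose expectation is bounded from below
by Jensen's inequality.

For the area, Huisken's kernel is adapted to planes and misses the constant of
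the sphere by a factor which tends to $\sqrt2$. To recover this factor we show
that the martingale of a set with small area stays close to an expanding
sphere, and we correct the kernel in the radial direction.

The paper is arranged as follows.

In Section 2 we recall the level set flow and the notions of size which we use,
and we give some examples.

In Section 3 we introduce the controlled martingales and estimate the
probability that they end in a given ball.

In Section 4 we prove \eqref{main1} and determine when equality holds.

In Section 5 we construct the corrected kernel and prove \eqref{main2}.

In the Appendix we prove the part of the stochastic representation that we
need, and an error estimate used in Section 5.

\section{Mean curvature flow in arbitrary codimension.}

\subsection{The level set flow.}
Throughout the paper $1\le k\le N-1$ and $\Gamma\subset\R^N$ is compact and
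nonempty. For $p\in\R^N\setminus\{0\}$ and a symmetric matrix $S$, set
$$
F(p,S)=\min\{\tr(PS)\,|\,P\text{ orthogonal projection of rank }k,\ Pp=0\}.
$$
This is the sum of the $k$ smallest eigenvalues of the quadratic form $S$
restricted to $p^\perp$. Ambrosio and Soner \cite[Section 2]{AS} proved that
\begin{equation}\label{PDE}
\left\{
\begin{aligned}
&u_t=F(Du,D^2u), && x\in\R^N,\ t>0,\\
&u(x,0)=u_0(x):=\min\{\dist(x,\Gamma),1\}, && x\in\R^N,
\end{aligned}
\right.
\end{equation}
has a unique uniformly continuous viscosity solution. It satisfies
$0\le u\le1$, and its zero set is not affected by the truncation of the
distance. At $p=0$ the equation is understood through the semicontinuous
envelopes of $F$.

\begin{defi}
The \emph{$k$-dimensional level set flow} of $\Gamma$ is
$\Gamma_t=\{x\,|\,u(x,t)=0\}$. Its \emph{extinction time} is
$$
T(\Gamma)=\sup\{t\ge0\,|\,\Gamma_t\neq\emptyset\}.
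$$
\end{defi}

If $\Gamma$ is a smooth closed embedded $k$-dimensional submanifold, then
$\Gamma_t$ is the classical flow as long as the latter is smooth and embedded
(\cite[Section 3]{AS}).

\subsection{Hausdorff measure and content.}
We denote by $B(c,r)$ the closed ball, by $\omega_k$ the volume of the unit ball
of $\R^k$, and by $|\dS^k|$ the area of the unit $k$-sphere. The Hausdorff
measure $\cH^k$ is normalized so that it is the Lebesgue measure on $\R^k$.

\begin{defi}
The \emph{$k$-dimensional Hausdorff content} of $E\subset\R^N$ is
$$
\cC^k(E)=\inf\Big\{\sum_i r_i^k\ \Big|\ E\subset\bigcup_i B(c_i,r_i),\ r_i>0\Big\},
$$
where the coverings are finite or countable.
\end{defi}

Note that $\cC^k(E)=0$ if and only if $\cH^k(E)=0$. By Jung's theorem, a set of
diameter $d$ lies in a ball of radius $d/\sqrt2$. Therefore
\begin{equation}\label{jung}
\cC^k(E)\le 2^{k/2}\,\omega_k^{-1}\,\cH^k(E).
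\end{equation}
There is no converse inequality, since every bounded set has finite content.

We call $\Gamma$ \emph{$k$-rectifiable} if $\cH^k(\Gamma)<\infty$ and
$\cH^k$-almost all of $\Gamma$ is covered by countably many Lipschitz images of
$\R^k$. In this case (\cite[3.2.19]{Federer})
\begin{equation}\label{density}
\lim_{r\to0}\frac{\cH^k(\Gamma\cap B(y,r))}{\omega_kr^k}=1
\quad\text{for $\cH^k$-a.e. }y\in\Gamma .
\end{equation}

\begin{ex}\label{exmin}
Let $\Gamma$ be a closed embedded minimal $k$-dimensional submanifold of the
sphere $\partial B(0,R)$, for instance a round $k$-sphere of radius $R$. Its
flow is $\sqrt{1-2kt/R^2}\,\Gamma$ for $t<R^2/2k$. Hence
$T(\Gamma)\ge R^2/2k$, while $\cC^k(\Gamma)\le R^k$.
\end{ex}

We will also need the Gaussian density of the shrinking sphere,
\begin{equation}\label{lambda}
\lambda_k=|\dS^k|\Big(\frac{k}{2\pi e}\Big)^{k/2}.
\end{equation}
This sequence decreases from $\lambda_1=\sqrt{2\pi/e}<1.53$ to $\sqrt2$
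(\cite{Stone}).

\section{Controlled martingales.}

\subsection{The stochastic representation.}
The set of control values is
$$
\cK=\{a\text{ symmetric }N\times N\text{ matrix}\,|\,0\le a\le I,\ \tr a=k\}.
$$
It is compact and convex, and it contains the orthogonal projections of rank
$k$.

\begin{defi}
A continuous $\R^N$-valued martingale $(X_s)_{0\le s\le1}$, defined on some
filtered probability space $(\Omega,\cF,\{\cF_s\},\dP)$, is \emph{admissible} if
$X_0=0$ and its matrix of quadratic covariations is $\int_0^sa_r\,dr$, for a
predictable process $a$ with values in $\cK$.
\end{defi}

The following statement is one half of the representation theorem of \cite{ST}
(see \cite{BCQ} for $k=N-1$). We give a proof in the Appendix.

\begin{prop}\label{repr}
Let $t>0$ and $x\in\Gamma_t$. Then there is an admissible martingale such that
$x+\sqrt{2t}\,X_1\in\Gamma$ almost surely.
\end{prop}

In particular $\Gamma_t$ lies in the convex hull of $\Gamma$. Since $u$ is
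continuous, it follows that $\Gamma_{T(\Gamma)}\ne\emptyset$ whenever
$T(\Gamma)$ is finite.

Given $x\in\Gamma_t$ with $t>0$, we will replace $\Gamma$ by
$(\Gamma-x)/\sqrt{2t}$. We call this the \emph{normalization at $(x,t)$}. After
it we have $X_1\in\Gamma$ almost surely, and the radius $\sqrt{2kt}$ has become
$\sqrt k$.

\subsection{Properties of admissible martingales.}
By It\^o's formula the process
\begin{equation}\label{m}
m_s=|X_s|^2-ks
\end{equation}
is a martingale, with quadratic variation $4\int_0^s\ip{a_rX_r}{X_r}dr$. Hence
\begin{equation}\label{variance}
\dE|X_1-c|^2=k+|c|^2\quad\text{for every }c\in\R^N .
\end{equation}
For $\tau>0$ and $z\in\R^N$, let
$$
\rho_\tau(z)=(2\pi\tau)^{-k/2}e^{-|z|^2/2\tau}.
$$
Note that the exponent is $k/2$ and not $N/2$. The next lemma is the
probabilistic form of Huisken's computation in \cite{Hu}.

\begin{lemma}\label{huisken}
Let $X$ be admissible, $y\in\R^N$ and $\sigma>0$. Set $\tau=1+\sigma-s$ and
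$z=y-X_s$. Then
$$
\rho_\tau(z)+\int_0^s\frac{\ip{(I-a)z}{z}}{2\tau^2}\,\rho_\tau(z)\,dr
$$
is a martingale, where the integrand is evaluated at time $r$. In particular
$\rho_{1+\sigma-s}(y-X_s)$ is a supermartingale. The last assertion holds also
for $\sigma=0$, on $[0,1)$.
\end{lemma}

\begin{proof}
Since $\tr a=k$, we have
$$
-\partial_\tau\rho_\tau=\Big(\frac k{2\tau}-\frac{|z|^2}{2\tau^2}\Big)\rho_\tau,
\qquad
\frac12\tr(aD^2\rho_\tau)=\Big(-\frac k{2\tau}+\frac{\ip{az}{z}}{2\tau^2}\Big)\rho_\tau .
$$
We add the two identities and apply It\^o's formula. The stochastic integral is
a true martingale, because $D\rho_\tau$ is bounded when $\tau$ stays away from
zero.
\end{proof}

To a ball $B(c,r)$ with $0<r<\sqrt k$ we associate the positive function
\begin{equation}\label{f}
f_{c,r}(y)=\exp\Big(\frac{|y|^2}2+\frac k2\Big(1-\frac{|y-c|^2}{r^2}\Big)\Big).
\end{equation}
It satisfies
\begin{equation}\label{fdom}
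f_{c,r}(y)\ge e^{|y|^2/2}\quad\text{for }y\in B(c,r).
\end{equation}

\begin{lemma}\label{ball}
For every admissible $X$, every $c\in\R^N$ and every $0<r<\sqrt k$,
$$
\dE f_{c,r}(X_1)\le e^{k/2}\Big(\frac r{\sqrt k}\Big)^k .
$$
\end{lemma}

\begin{proof}
Define $\sigma>0$ by $1/\sigma=k/r^2-1$, so that $\sigma/(1+\sigma)=r^2/k$.
Completing the square, we find a constant $A>0$ such that
\begin{equation}\label{fgauss}
f_{c,r}(y)=A\,\rho_\sigma(y_0-y),\qquad y_0=(1+\sigma)c .
\end{equation}
By Lemma \ref{huisken} we have $\dE f_{c,r}(X_1)\le A\rho_{1+\sigma}(y_0)$.

To compute the right-hand side, we maximize $f_{c,r}(y)e^{-|y|^2/2}$ in two
ways. By \eqref{f} the maximum is $e^{k/2}$. By \eqref{fgauss} it is
$$
A(2\pi\sigma)^{-k/2}e^{-|y_0|^2/2(1+\sigma)}
=\Big(\frac{1+\sigma}{\sigma}\Big)^{k/2}A\,\rho_{1+\sigma}(y_0).
$$
Therefore
\begin{equation}\label{Avalue}
A\,\rho_{1+\sigma}(y_0)=e^{k/2}(r/\sqrt k)^k. \qedhere
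\end{equation}
\end{proof}

\begin{rem}\label{null}
By \eqref{fdom} and Lemma \ref{ball}, we have
$\dP(X_1\in B(c,r))\le(e/k)^{k/2}r^k$. Hence the law of $X_1$ does not charge
sets of zero $\cH^k$-measure.
\end{rem}

\section{Extinction time and Hausdorff content.}

We can now prove the first main result.

\begin{teo}\label{T1}
Let $1\le k\le N-1$, let $\Gamma\subset\R^N$ be compact and nonempty, and let
$T=T(\Gamma)$. Then
\begin{equation}\label{T1ineq}
(2kT)^{k/2}\le\cC^k(\Gamma).
\end{equation}
If $T>0$, equality holds if and only if there is a closed ball $B$ of radius
$\sqrt{2kT}$ such that $\cH^k(\Gamma\setminus B)=0$. In this case $\Gamma_T$
consists of the center of $B$ and, if $k=N-1$, the set $\Gamma$ contains
$\partial B$.
\end{teo}

\begin{rem}
Equality holds for all the sets of Example \ref{exmin}, so \eqref{T1ineq} is
sharp for every $k$ and $N$. These sets can be covered with $\sum_ir_i^p$
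arbitrarily small when $p>k$. Hence there is no such estimate with a larger
exponent.
\end{rem}

\begin{proof}[Proof of inequality \eqref{T1ineq}]
Let $t>0$ and $x\in\Gamma_t$. We normalize at $(x,t)$, and we have to show that
$\sum_ir_i^k\ge k^{k/2}$ for every covering of $\Gamma$ by balls $B(c_i,r_i)$.
This is clear if some $r_i\ge\sqrt k$. Otherwise, set
$\Phi=\sum_if_{c_i,r_i}$. By \eqref{fdom} we have $\Phi(y)\ge e^{|y|^2/2}$ on
$\Gamma$. Now $X_1\in\Gamma$ almost surely and $\dE|X_1|^2=k$. So Jensen's
inequality and Lemma \ref{ball} give
\begin{equation}\label{chain}
e^{k/2}\le\dE\,e^{|X_1|^2/2}\le\dE\,\Phi(X_1)\le e^{k/2}\,k^{-k/2}\sum_ir_i^k .
\qedhere
\end{equation}
\end{proof}

For the equality case we need to know that Lemma \ref{ball} is not sharp for
small balls when the martingale ends on a sphere.

\begin{lemma}\label{spherical}
Let $X$ be admissible, and assume that $|X_1|^2=k$ almost surely. Then
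$|X_s|^2=ks$ and $a_sX_s=0$ almost surely, for almost every $s$. Moreover, for
every $L>0$ there is $\eta>0$ such that
$$
\dE f_{c,r}(X_1)\le(1-\eta)\,e^{k/2}\Big(\frac r{\sqrt k}\Big)^k
\quad\text{whenever }|c|\le L\text{ and }0<r^2\le k/2 .
$$
\end{lemma}

\begin{proof}
The martingale \eqref{m} vanishes at $s=1$, hence identically, and so does its
quadratic variation. Since $a\ge0$, this proves the first assertion.

We use the notation of \eqref{fgauss}. Here $\sigma\le1$ and $|y_0|\le2L$. Let
$z=y_0-X_s$ and $\tau=1+\sigma-s$. Since $(I-a)X_s=X_s$, the Cauchy--Schwarz
inequality for the form $I-a$ gives
$$
\ip{z}{X_s}^2\le ks\,\ip{(I-a)z}{z}.
$$
As $\dE\ip{z}{X_s}=-ks$, we deduce that $\dE\ip{(I-a)z}{z}\ge ks$.

For $s\le1/2$ we have $1/2\le\tau\le2$ and $|z|\le2L+\sqrt k$. Thus
$\rho_\tau(z)/2\tau^2\ge c_0$, for a constant $c_0=c_0(k,L)>0$. By Lemma
\ref{huisken}, and since $\rho_{1+\sigma}\le1$,
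$$
\dE\rho_\sigma(y_0-X_1)\le\rho_{1+\sigma}(y_0)-\frac{c_0k}8
\le\Big(1-\frac{c_0k}8\Big)\rho_{1+\sigma}(y_0).
$$
We conclude by \eqref{Avalue}.
\end{proof}

\begin{proof}[Proof of the equality case in Theorem \ref{T1}]
If a ball $B$ as in the statement exists, then
$\cC^k(\Gamma)\le(2kT)^{k/2}$, and so equality holds.

Conversely, assume that equality holds, and normalize at $(x,T)$ for some
$x\in\Gamma_T$. Choose a sequence of coverings along which
$\sum_ir_i^k\to k^{k/2}$. We may assume that all the balls meet $\Gamma$, so
that their centers are bounded. In each covering we select a ball of largest
radius. Passing to a subsequence, the centers and radii of the selected balls
converge to some $c_*\in\R^N$ and $r_*\in[0,\sqrt k]$. We claim that
$r_*=\sqrt k$.

Suppose that $r_*<\sqrt k$. Then \eqref{chain} applies to the $j$-th covering
for $j$ large; we write $\Phi_j$ for the corresponding function. The right-hand
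side of \eqref{chain} tends to $e^{k/2}$. So equality holds in Jensen's
inequality, that is, $|X_1|^2=k$ almost surely. Moreover
\begin{equation}\label{excess}
\Phi_j(X_1)\ge e^{k/2}\ \text{ a.s.},\qquad
\dE\,\Phi_j(X_1)\longrightarrow e^{k/2}.
\end{equation}
If $r_*=0$, Lemma \ref{spherical} gives
$\limsup_j\dE\,\Phi_j(X_1)\le(1-\eta)e^{k/2}$, which contradicts
\eqref{excess}. If $r_*>0$, consider the event $\{X_1\notin B(c_*,r_*)\}$. On
it, for $j$ large, $X_1$ lies in a ball other than the selected one. Therefore
$$
\liminf_j\Phi_j(X_1)\ge e^{k/2}+f_{c_*,r_*}(X_1)>e^{k/2}.
$$
By \eqref{excess} and Fatou's lemma this event has probability zero. But then
$\dE|X_1-c_*|^2\le r_*^2<k$, which contradicts \eqref{variance}. The claim is
proved.

Let $B=B(c_*,\sqrt k)$. By the claim, the sum of $r_i^k$ over the balls which
were not selected tends to zero. For $j$ large these balls cover any given
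compact subset of $\Gamma\setminus B$. Hence $\cH^k(\Gamma\setminus B)=0$.

It remains to prove the last sentence of the theorem. Normalize at any
$x\in\Gamma_T$, and let $c$ be the center of $B$. By Remark \ref{null} we have
$X_1\in B$ almost surely. Then \eqref{variance} forces $c=0$ and $|X_1|^2=k$.
Thus $x$ is the center of $B$.

Finally let $k=N-1$. The relation $a_sX_s=0$ of Lemma \ref{spherical} implies
that $a_s$ is the orthogonal projection onto $X_s^\perp$. By It\^o's formula,
$X_s/\sqrt{ks}$ is then a Brownian motion on the unit sphere, run with the
clock $k^{-1}\log s$. So the support of the law of $X_1$ is $\partial B$, and
$\partial B\subset\Gamma$.
\end{proof}

Combining \eqref{T1ineq} with \eqref{jung}, we get an estimate of
Evans--Spruck type with no assumption on the set and no dependence on the
codimension.

\begin{coroll}
Every nonempty compact set $\Gamma\subset\R^N$ satisfies
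$$
T(\Gamma)\le\frac1k\Big(\frac{\cH^k(\Gamma)}{\omega_k}\Big)^{2/k}.
$$
\end{coroll}

\section{Extinction time and area.}

Let $\theta_k$ be the largest constant such that
$$
\cH^k(\Gamma)\ge\theta_k\,|\dS^k|\,\big(2k\,T(\Gamma)\big)^{k/2}
$$
for every $N>k$ and every compact $k$-rectifiable set $\Gamma\subset\R^N$. The
round sphere shows that $\theta_k\le1$. The second main result is the
following.

\begin{teo}\label{T2}
For every $k\ge1$ we have $\theta_k\ge1/\lambda_k>0.65$. Moreover
$$
\lim_{k\to\infty}\theta_k=1 .
$$
\end{teo}

Note that $1/\lambda_k\to1/\sqrt2$, so the second assertion does not follow
from the first.

In this section $\Gamma$ is $k$-rectifiable, $T=T(\Gamma)>0$, and we normalize
at $(x,T)$ for some $x\in\Gamma_T$. We write $\mu$ for the restriction of
$\cH^k$ to $\Gamma$, and $Y=X_1$. We set
$$
\Lambda=\frac{\mu(\Gamma)}{(2\pi e)^{k/2}} .
$$
By \eqref{lambda}, the ratio which has to be bounded from below is
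$\Lambda/\lambda_k$.

The first lemma says that, conditionally on $\cF_{s_1}$, the density of $Y$
with respect to $\mu$ lies below Huisken's kernel.

\begin{lemma}\label{proj}
Let $0\le s_1<1$. Let $Z(y)\ge0$ be $\cF_{s_1}$-measurable for each
$y\in\R^N$, and continuous in $y$. Then
$$
\dE Z(Y)\le\int\dE\big[Z(y)\,\rho_{1-s_1}(y-X_{s_1})\big]\,d\mu(y).
$$
\end{lemma}

\begin{proof}
By monotone convergence we may assume that $Z$ is bounded. For $\sigma>0$,
Lemma \ref{huisken} and Fubini's theorem give
$$
\dE\int Z(y)\rho_\sigma(y-Y)\,d\mu(y)
\le\int\dE\big[Z(y)\,\rho_{1-s_1+\sigma}(y-X_{s_1})\big]\,d\mu(y).
$$
Let $\sigma\to0$. On the right we use dominated convergence. By Remark
\ref{null}, the point $Y$ almost surely satisfies \eqref{density}. At such a
point, the layer cake formula shows that
$\liminf_{\sigma\to0}\int_{B(Y,\delta)}\rho_\sigma(y-Y)\,d\mu(y)\ge1$ for every
$\delta>0$. Since $Z$ is continuous, the lower limit of the inner integral on
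the left is at least $Z(Y)$. We conclude by Fatou's lemma.
\end{proof}

Taking $s_1=0$ and $Z=1/\rho_1$, and recalling \eqref{m}, we obtain
\begin{equation}\label{first}
\Lambda\ge\dE\,e^{m_1/2}\ge1 .
\end{equation}
This is the first assertion of Theorem \ref{T2}.

Let us explain the idea for the second one. If $\Lambda$ is bounded, then
\eqref{first} shows that $|Y|^2-k$ is of order one, whereas for a Brownian
motion in a $k$-plane it is of order $\sqrt k$. So $X$ diffuses very little in
the radial direction. The term $\ip{(I-a)z}{z}$ of Lemma \ref{huisken}, which
was discarded in \eqref{first}, then controls the radial component of $z$. We
will use it to make the kernel narrower in that direction.

Fix $0<s_0<s_1<1$ and a function $\beta\in C^1([s_0,s_1])$ with $\beta\ge0$ and
$\beta(s_1)=0$. For $s\in[s_0,s_1]$ and $y\in\R^N$, we write $X=X_s$, $a=a_s$,
$\tau=1-s$, and
$$
z=y-X,\qquad w=z-X,\qquad
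\zeta=\frac{\ip{X}{z}}{\sqrt k},\qquad n=\ip{(I-a)z}{z}.
$$
We define
\begin{equation}\label{g}
g_s(y)=-\frac n{2\tau^2}-\frac{\beta'}2\zeta^2+\beta\zeta\sqrt k
+\frac{\beta^2\zeta^2-\beta}{2k}\ip{aw}{w}
-\frac{\beta\zeta}{\tau\sqrt k}\ip{az}{w}.
\end{equation}

\begin{lemma}\label{master}
For every such $\beta$,
$$
\log\Lambda\ge-\dE\int_{s_0}^{s_1}g_s(Y)\,ds .
$$
\end{lemma}

\begin{proof}
Fix $y$, and consider the corrected kernel
$$
K_s=\rho_\tau(z)\,e^{\phi},\qquad \phi=-\frac{\beta(s)}2\,\zeta^2 .
$$
The derivatives with respect to $X$ are
$$
D\log\rho_\tau=\frac z\tau,\qquad
D\phi=-\frac{\beta\zeta}{\sqrt k}\,w,\qquad
D^2\phi=-\frac\beta k\,ww^T+\frac{2\beta\zeta}{\sqrt k}\,I .
$$
By It\^o's formula and the computation in Lemma \ref{huisken}, the drift of
$K_s$, divided by $K_s$, is
$$
-\frac n{2\tau^2}+\partial_s\phi+\frac12\tr(aD^2\phi)
+\frac12\ip{aD\phi}{D\phi}+\frac1\tau\ip{az}{D\phi}=g_s(y).
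$$
Hence $K_s\exp(-\int_{s_0}^sg_r(y)\,dr)$ is a positive local martingale, and so
a supermartingale. We use $\beta(s_1)=0$, then $\beta(s_0)\ge0$, and then Lemma
\ref{huisken}, to get
$$
\dE\Big[\rho_{1-s_1}(y-X_{s_1})\,e^{-\int_{s_0}^{s_1}g_s(y)\,ds}\Big]
\le\dE K_{s_0}\le\dE\rho_{1-s_0}(y-X_{s_0})\le\rho_1(y).
$$
Since $g_s$ is a polynomial in $y$, we can apply Lemma \ref{proj} to
$$
Z(y)=\rho_1(y)^{-1}\exp\Big(-\int_{s_0}^{s_1}g_s(y)\,ds\Big).
$$
This gives $\dE Z(Y)\le\mu(\Gamma)$, that is
$$
\Lambda\ge\dE\exp\Big(\frac{m_1}2-\int_{s_0}^{s_1}g_s(Y)\,ds\Big).
$$
The exponent is integrable, because $X$ has moments of all orders. As
$\dE m_1=0$, Jensen's inequality concludes the proof.
\end{proof}

From now on $z,w,\zeta,n$ are evaluated at $y=Y$. We also set $m=m_s$ and
$$
q=m_1-m_s,\qquad b=\ip{z}{aX},\qquad d=\ip{aX}{X}.
$$
From $|Y|^2=|X+z|^2$ we get $|z|^2=k\tau-2\sqrt k\,\zeta+q$. Hence
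\begin{equation}\label{expand}
\begin{aligned}
\ip{az}{w}&=k\tau-2\sqrt k\,\zeta+q-n-b,\\
\ip{aw}{w}&=k\tau-2\sqrt k\,\zeta+q-n-2b+d .
\end{aligned}
\end{equation}
Moreover, since $0\le I-a\le I$, for every real number $\ell$ we have
$$
0\le\ip{(I-a)(z-\ell X)}{z-\ell X}\le n-2\ell(\sqrt k\,\zeta-b)+\ell^2(ks+m).
$$
The choice $\ell=\zeta/(s\sqrt k)$ yields
\begin{equation}\label{radial}
n\ge\frac{\zeta^2}s-\frac{2\zeta b}{s\sqrt k}-\frac{\zeta^2m}{s^2k}.
\end{equation}
We insert \eqref{expand} in \eqref{g}, and use \eqref{radial} for the first term
of \eqref{g}. The terms $\pm\beta\zeta\sqrt k$ cancel, and we find
\begin{equation}\label{gbound}
g_s(Y)\le-\frac{\beta\tau}2
+\frac{\zeta^2}2\Big(-\beta'+\frac{4\beta}\tau+\beta^2\tau-\frac1{s\tau^2}\Big)
+\cE_s,
\end{equation}
where
\begin{multline}\label{error}
\cE_s=\frac1{2\tau^2}\Big(\frac{2\zeta b}{s\sqrt k}+\frac{\zeta^2m}{s^2k}\Big)
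-\frac{\beta\zeta}{\tau\sqrt k}\,(q-n-b)\\
+\frac{\beta^2\zeta^2-\beta}{2k}\,\big(-2\sqrt k\,\zeta+q-n-2b+d\big).
\end{multline}
The following estimate is proved in the Appendix.

\begin{lemma}\label{errlemma}
If $\Lambda\le\lambda_k$, then
$$
\dE\int_{s_0}^{s_1}|\cE_s|\,ds\le C\,k^{-1/6},
$$
where $C$ depends only on $s_0$, $s_1$ and $\max\beta$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T2}]
The first assertion is \eqref{first}. For the second one, we choose $\beta$ so
that the coefficient of $\zeta^2$ in \eqref{gbound} vanishes. In terms of
$\gamma=\tau^2\beta$, this is the Riccati equation
\begin{equation}\label{riccati}
\gamma'=\frac{2\gamma+\gamma^2}{\tau}-\frac1s .
\end{equation}
The substitution $\gamma=-\tau v'/v-2$ turns \eqref{riccati} into the linear
equation $s\tau v''+sv'-v=0$, which is solved by $s$ and by $\tau+s\log s$. Let
$$
\kappa(s)=\log\frac1s-\frac{2(1-s)}{1+s},\qquad
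v(s)=1-s+s\log s+\kappa(s_1)\,s .
$$
We have $\kappa(1)=0$ and $\kappa'=-1/s+4/(1+s)^2<0$ on $(0,1)$. So
$\kappa(s_1)>0$, and $v>0$ on $(0,1]$. A direct computation gives
$$
\gamma(s)=-\frac{\tau v'}v-2=\frac{(1+s)\big(\kappa(s)-\kappa(s_1)\big)}{v(s)} .
$$
Thus $\beta=\gamma/\tau^2$ is nonnegative on $[s_0,s_1]$ and vanishes at $s_1$,
as required. It does not depend on $k$ or $N$.

Next, $\beta\tau=\gamma/\tau$ is the derivative of $\log(\tau^2/v)$, and
$v(s_1)=(1-s_1)^2/(1+s_1)$. Therefore
$$
J(s_0,s_1):=\int_{s_0}^{s_1}\frac{\beta\tau}2\,ds
=\frac12\log(1+s_1)-\frac12\log\frac{(1-s_0)^2}{v(s_0)} .
$$
Since $v(s_0)\to1$ as $s_0\to0$, for every $\varepsilon>0$ we can fix $s_1$, and
then $s_0$, so that $J(s_0,s_1)\ge\frac12\log2-\varepsilon$.

Now either $\Lambda>\lambda_k$, or Lemma \ref{master}, \eqref{gbound} and Lemma
\ref{errlemma} give
$$
\log\Lambda\ge\frac12\log2-\varepsilon-C_\varepsilon\,k^{-1/6}.
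$$
The constant $C_\varepsilon$ does not depend on $k$, $N$ or $\Gamma$. Hence
$$
\theta_k\ge\min\Big\{1,\ \frac{\sqrt2}{\lambda_k}\,
e^{-\varepsilon-C_\varepsilon k^{-1/6}}\Big\}.
$$
As $\lambda_k\to\sqrt2$ and $\varepsilon$ is arbitrary, $\theta_k\to1$.
\end{proof}

\section{Appendix.}

We give here the two proofs which were postponed. The first one follows
\cite{BCQ,ST} in reducing the question to a standard control problem.

\begin{proof}[Proof of Proposition \ref{repr}]
Let $G(S)=\min_{a\in\cK}\tr(aS)$. This function is continuous, and
$F(p,S)\ge G(S)$ for $p\ne0$. So the lower semicontinuous envelope of $F$ is also
at least $G$. It follows that the solution $u$ of \eqref{PDE} is a viscosity
supersolution of the Bellman equation
\begin{equation}\label{bellman}
V_t=G(D^2V).
\end{equation}
Let $W$ be a Brownian motion in $\R^N$, and let
$$
V(x,t)=\inf_a\dE\,u_0\Big(x+\int_0^t\sqrt{2a_r}\,dW_r\Big),
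$$
where the infimum is over the predictable $\cK$-valued processes. The control
set is compact and $u_0$ is bounded and Lipschitz. We use two standard facts
(\cite[Chapter V]{FS}). On every bounded time interval, $V$ is a bounded
uniformly continuous viscosity solution of \eqref{bellman} with initial datum
$u_0$. Moreover the comparison principle holds for \eqref{bellman} between
bounded uniformly continuous subsolutions and supersolutions. Hence
$0\le V\le u$.

If $x\in\Gamma_t$, then $V(x,t)=0$. After rescaling time, we obtain admissible
martingales $X^j$ such that
$$
\dE\,u_0(x+\sqrt{2t}\,X^j_1)\longrightarrow0 .
$$
Let $A^j$ be the matrix of quadratic covariations of $X^j$. The processes $A^j$
are uniformly Lipschitz, and $\dE|X^j_s-X^j_r|^4\le C(s-r)^2$. So the laws of
$(X^j,A^j)$ are tight, and a subsequence converges to the law of a pair $(X,A)$.

By the bound on the fourth moments, $X$ and $XX^T-A$ are martingales for the
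filtration generated by $(X,A)$. Since $\cK$ is closed and convex,
$A_s-A_r\in(s-r)\cK$ for $r<s$. Thus $A_s=\int_0^sa_r\,dr$ with $a$ predictable
and $\cK$-valued, and $X$ is admissible. Finally
$\dE\,u_0(x+\sqrt{2t}\,X_1)=0$, which means that
$x+\sqrt{2t}\,X_1\in\Gamma$ almost surely.
\end{proof}

\begin{proof}[Proof of Lemma \ref{errlemma}]
Every constant in this proof is independent of $k$, $N$ and $\Gamma$. We write
$\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and
$[U]=\dE\int_{s_0}^{s_1}|U_s|\,ds$.

We start with bounds which hold for every admissible martingale. For integers
$j\ge1$, It\^o's formula gives
$$
\frac{d}{ds}\dE|X_s|^{2j}\le j(k+2j-2)\,\dE|X_s|^{2j-2}.
$$
Hence $\|X_s\|_p\le C_p\sqrt k$ for every finite $p$, and the same holds for
$z=Y-X_s$. The quadratic variation of $m$ is at most $4\int_0^1|X_r|^2dr$. If
$e$ is an $\cF_s$-measurable vector, the martingale
$r\mapsto\ip{e}{X_r-X_s}$ has quadratic variation at most $|e|^2$ on $[s,1]$. We
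apply the Burkholder--Davis--Gundy inequality to $m$, and to these martingales
with $e=X_s/\sqrt k$ and $e=a_sX_s$. We get, for all $s$,
\begin{equation}\label{moments}
\|\zeta\|_p\le C_p,\qquad \|m_s\|_p+\|q\|_p+\|b\|_p\le C_p\sqrt k .
\end{equation}
Since $0\le n\le|z|^2$ and $0\le d\le|X|^2$, we also have
\begin{equation}\label{crude}
[\zeta^4n]+[\zeta^4d]\le Ck .
\end{equation}

Next we use the assumption $\Lambda\le\lambda_k$. By \eqref{first} we have
$\dE e^{m_1/2}\le2$. As $\dE m_1=0$, this implies
$\dE|m_1|=2\,\dE(m_1)_+\le8$. By H\"older's inequality and \eqref{moments},
$$
\dE m_1^2\le(\dE|m_1|)^{2/3}(\dE m_1^4)^{1/3}\le Ck^{2/3}.
$$
Now $\dE q^2\le\dE m_1^2$ and $4[d]\le\dE m_1^2$. Moreover
$\dE b^2\le\dE|aX|^2\le\dE d$, because $a^2\le a$. Therefore
\begin{equation}\label{small1}
[q^2]+[b^2]+[d]\le Ck^{2/3}.
\end{equation}
On the other hand, Lemma \ref{master} with $\beta\equiv0$ gives
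\begin{equation}\label{small2}
[n]\le[n/\tau^2]\le2\log\lambda_k<1 .
\end{equation}

By \eqref{error}, we have
$$
|\cE|\le C(1+\zeta^2)\Big(\frac{|\zeta|}{\sqrt k}+\frac{|m|+|q|+|b|}k\Big)
+C(1+\zeta^2)\,\frac{n+d}k+C\,\frac{|\zeta|\,(|q|+|b|+n)}{\sqrt k}.
$$
By \eqref{moments}, the first term contributes at most $Ck^{-1/2}$ to $[\cE]$.
For the second term, \eqref{crude}, \eqref{small1} and \eqref{small2} give
$[n+d]\le Ck^{2/3}$ and
$$
[\zeta^2(n+d)]\le[\zeta^4(n+d)]^{1/2}\,[n+d]^{1/2}\le Ck^{5/6}.
$$
So it contributes at most $Ck^{-1/6}$. For the third term we have
$$
[\zeta(|q|+|b|)]\le C\big([q^2]+[b^2]\big)^{1/2}\le Ck^{1/3},
\qquad
[\zeta n]\le[\zeta^4n]^{1/4}\,[n]^{3/4}\le Ck^{1/4}.
$$
So it also contributes at most $Ck^{-1/6}$, and the lemma is proved.
\end{proof}

\end{document}
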